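\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Borel reducibility and H\"older($\alpha$) embeddability\\
via uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separable Banach space $X$, let $E(X,p)=X^{\N}/\ell_p(X)$. We give a
short proof of L. Ding's theorem that $E(X,p)\le_B E(Y,q)$ forces $X$ to
finitely H\"older$(\frac pq)$ embed into $\ell_q(Y)$. The embeddings are read
off from the reduction at one generic point, and both H\"older inequalities
come from one uniform boundedness lemma. We also give short proofs of the
consequences for type, cotype and the relations $E(L_r,p)$.
\end{abstract}

\begin{keyword}
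Borel reducibility \sep H\"older($\alpha$) embeddability \sep Baire category
\MSC 03E15 \sep 46B20
\end{keyword}
\end{frontmatter}

\section{Introduction}

Quotients by classical sequence spaces are among the basic examples in the
theory of Borel equivalence relations. R. Dougherty and G. Hjorth \cite{DH}
proved that, for $p,q\in[1,+\infty)$,
$$\R^\N/\ell_p\le_B\R^\N/\ell_q\iff p\le q.$$
L. Ding \cite{ding} found the geometry behind this result by studying the
relations $E(X,p)=X^\N/\ell_p(X)$. The main result of that paper is the
following (Theorems 1.1, 1.2 and 4.8 there; we use the numbering of the arXiv
version).

\begin{theorem}[Ding]\label{main}
Let $X,Y$ be separable Banach spaces and $p,q\in[1,+\infty)$.
\begin{enumerate}
\item[(1)] If $X$ H\"older$(\frac pq)$ embeds into $\ell_q(Y)$, then
$E(X,p)\le_B E(Y,q)$.
\item[(2)] If $E(X,p)\le_B E(Y,q)$, then $X$ finitely H\"older$(\frac pq)$
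embeds into $\ell_q(Y)$.
\item[(3)] $X$ finitely H\"older$(\frac pq)$ embeds into $\ell_q(Y)$ iff
$E((F_n)_{n\in\N},p)\le_B E(Y,q)$ for all sequences of nonempty finite sets
$F_n\subseteq X$.
\end{enumerate}
\end{theorem}

The difficulty lies in passing from a reduction to embeddings. Ding does this
in two stages. First the reduction is replaced by a modular one, which sends
separate coordinates to disjoint blocks. This is the construction of
\cite{DH}, Theorem 2.2, Claims (i)--(iii), an infinite recursion which inserts
stabilizing strings between the coordinates. It is quoted in \cite{ding} and
written out in \cite{ding2}, Lemma 4.1. Then each H\"older inequality is proved
by contradiction, with a further infinite construction for each. The other
proofs of results of this kind that we know \cite{ding2,kanovei,matrai} also
go through that recursion.

Our proof needs neither stage. We fix one generic point $z$, and let $T_n(u)$
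be the change in the value of the reduction when $z(n)$ is replaced by $u$.
Finitely many changes at distant coordinates contribute additively to the
$q$-th power of the norm, in the limit. The Baire category theorem bounds their
total effect. Making the same change $m$ times gives one H\"older inequality,
and exchanging the roles of source and target gives the other.

Several ideas are borrowed. Changing one coordinate and repeating a pair of
values both occur in \cite{DH,ding}, and our final rescaling is Ding's. Generic
continuity of the cocycle of a reduction is the idea of Hjorth's orbit
continuity lemma (\cite{hjorth}, Lemma 3.17; see also \cite{LP}).
Lemma~\ref{ub} is a variant of the Banach--Steinhaus argument; for a recent use
of such arguments on $F_\sigma$ relations, see \cite{wang}. What we contribute
is the way these are combined to avoid the modular reduction.

Ding applies Theorem~\ref{main} through the next two results, which we also
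prove.

\begin{theorem}[Ding]\label{type}
Suppose $X,U$ are infinite dimensional Banach spaces, $\alpha>0$, and $X$
finitely H\"older$(\alpha)$ embeds into $U$. Then
\begin{enumerate}
\item[(1)] $\alpha\le1$;
\item[(2)] $p(X)\ge\alpha\,p(U)$;
\item[(3)] if $p(U)>1$, then $q(X)\le q(U)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ding]\label{Lr}
Let $r,s\in[1,2]$, $p,q\in[1,+\infty)$ and $s\le q$. Then
$E(L_r,p)\le_B E(L_s,q)$ iff $p\le q$ and $\frac rp\ge\frac sq$.
\end{theorem}

Section 2 fixes notation. Section 3 contains the entire proof of
Theorem~\ref{main}. Sections 4 and 5 prove Theorems~\ref{type} and~\ref{Lr},
and Section 6 has some remarks.

\section{Basic notation}

Let $E,F$ be equivalence relations on Polish spaces. We write $E\le_B F$ if
some Borel map $\theta$, called a {\it reduction}, satisfies
$xEy\iff\theta(x)F\theta(y)$.

The space $X^\N$ carries the product topology. For $x\in X^\N$ put
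$\|x\|_{X,p}=(\sum_n\|x(n)\|_X^p)^{1/p}$, so that $\ell_p(X)$ is the set where
this is finite. For closed sets $M_n\subseteq X$, the relation
$E((M_n)_{n\in\N},p)$ on $\prod_nM_n$ is given by $x-y\in\ell_p(X)$. It is
$E(X,p)$ when every $M_n$ is $X$.

A map $T$ from a subset of $X$ to a Banach space $U$ is a
{\it H\"older$(\alpha)$ embedding with constant $A$} if, on its domain,
$$A^{-1}\|u-v\|_X^\alpha\le\|T(u)-T(v)\|_U\le A\|u-v\|_X^\alpha.$$
We say that $X$ {\it finitely H\"older$(\alpha)$ embeds} into $U$ if all finite
subsets of $X$ have such embeddings with a common constant.

Apart from the Baire category theorem, the proof of Theorem~\ref{main} uses
three elementary facts.

\begin{enumerate}
\item[(F1)] A Borel map between Polish spaces is continuous on some dense
$G_\delta$ subspace (\cite{kechris}, Theorem 8.38).

\item[(F2)] Closed balls of $\ell_q(Y)$ are closed in $Y^\N$, by Fatou's lemma.
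For separable $Y$, every norm open set is a countable union of closed balls.
Hence a Borel map into $Y^\N$ with values in $\ell_q(Y)$ is Borel for the norm
topology.

\item[(F3)] In $\ell_q(Y)$, suppose that $w_n\to w$ in norm, $h_n\to0$
coordinatewise, and $\|h_n\|^q\to\rho\in[0,+\infty]$. Then
$\|w_n+h_n\|^q\to\|w\|^q+\rho$.
\end{enumerate}

To see (F3), truncate $w$ to a finitely supported $w'$. Splitting the sum after
the support of $w'$ gives $\|w'+h_n\|^q\to\|w'\|^q+\rho$. Moreover
$\|w_n+h_n\|$ differs from $\|w'+h_n\|$ by at most $\|w_n-w'\|$, whose limit
$\|w-w'\|$ can be made arbitrarily small.

\section{Borel reducibility between $E(X,p)$'s}

Throughout this section $X,Y$ are separable Banach spaces and
$p,q\in[1,+\infty)$.

\begin{lemma}\label{ub}
Let $Z$ be a Polish space, and let $\Phi:Z\to X^\N$ and $\Psi:Z\to Y^\N$ be
continuous maps such that
$\Phi(\zeta)\in\ell_p(X)\Rightarrow\Psi(\zeta)\in\ell_q(Y)$. Let
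$P\subseteq\Phi^{-1}(\ell_p(X))$ be nonempty. Then there are $\zeta_0\in P$, an
open $W\ni\zeta_0$ and $\varepsilon>0$ such that, for $\zeta\in P\cap W$,
$$\|\Phi(\zeta)-\Phi(\zeta_0)\|_{X,p}^p<\varepsilon
\ \Rightarrow\ \|\Psi(\zeta)-\Psi(\zeta_0)\|_{Y,q}^q\le1.$$
\end{lemma}

{\bf Proof.} Let $\Gamma$ be the closure of
$\{(\zeta,\Phi(\zeta)):\zeta\in P\}$ in the Polish space $Z\times\ell_p(X)$.
If $(\zeta,w)\in\Gamma$, then $w=\Phi(\zeta)$ by continuity of $\Phi$, so
$\Psi(\zeta)\in\ell_q(Y)$. Cover $\ell_q(Y)$ by countably many closed balls
$B_i$ of radius $\frac12$. The sets
$\{(\zeta,w)\in\Gamma:\Psi(\zeta)\in B_i\}$ cover $\Gamma$, and they are closed
by (F2). So one of them has nonempty interior in $\Gamma$. This interior
contains a point $(\zeta_0,\Phi(\zeta_0))$ with $\zeta_0\in P$, and a basic
neighborhood of that point gives $W$ and $\varepsilon$. \hfill$\Box$

\begin{theorem}\label{key}
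Let $F_0\subseteq F_1\subseteq\cdots$ be nonempty finite sets whose union $S$
is dense in $X$. If $E((F_n)_{n\in\N},p)\le_B E(Y,q)$, then $X$ finitely
H\"older$(\frac pq)$ embeds into $\ell_q(Y)$.
\end{theorem}

{\bf Proof.} Put $\Omega=\prod_nF_n$, and let $\theta:\Omega\to Y^\N$ be a
Borel reduction.

\medskip
{\sl Step 1. A generic point.} For $s\in\prod_{n<k}F_n$ and $x\in\Omega$, let
$s*x$ be $x$ with its first $k$ entries overwritten by $s$. The countably many
maps
$$\Delta_s(x)=\theta(s*x)-\theta(x)$$
take values in $\ell_q(Y)$. By (F1) and (F2), there is a dense $G_\delta$ set
$C\subseteq\Omega$ on which $\theta$ is continuous and every $\Delta_s$ is norm
continuous. Each map $x\mapsto s*x$ is continuous and open, so the preimage of
$C$ under it is comeager. Hence there is a $z\in\Omega$ such that $C$ contains
the set $O$ of all points $s*z$, that is, of all finite modifications of $z$.

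For $u\in F_n$, let $x[n,u]$ be $x$ with its $n$-th entry replaced by $u$.
Define $T_n:F_n\to\ell_q(Y)$ by
$$T_n(u)=\theta(z[n,u])-\theta(z).$$
Fix $u\in S$ and let $n\to\infty$. Then $z[n,u]\to z$ within $C$, so
\begin{align}
T_n(u)&\to0\quad\mbox{coordinatewise},\label{weak}\\
\theta(x[n,u])-\theta(x)-T_n(u)&\to0\quad\mbox{in norm, for each }x\in O.
\label{strong}
\end{align}
Indeed, if $x=s*z$ and $n$ is large, the left side of \eqref{strong} equals
$\Delta_s(z[n,u])-\Delta_s(z)$.

Since $S$ is countable, there is an infinite $L\subseteq\N$ such that
$$\rho(u,v)=\lim_{n\in L}\|T_n(u)-T_n(v)\|_{Y,q}^q\in[0,+\infty]$$
exists for all $u,v\in S$. Put $\sigma(u,v)=\|u-v\|_X^p$. We will compare
$\rho$ with $\sigma$.

\medskip
{\sl Step 2. Repeating one change.} Let $Z=C\times C$ and $P=O\times O$, and
define continuous maps on $Z$ by
$$\Phi(x,y)=x-y,\qquad\Psi(x,y)=\theta(x)-\theta(y).$$
Given $\zeta_0\in P$ and an open $W\ni\zeta_0$, put
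$$a(\zeta)=\|\Phi(\zeta)-\Phi(\zeta_0)\|_{X,p}^p,\qquad
b(\zeta)=\|\Psi(\zeta)-\Psi(\zeta_0)\|_{Y,q}^q.$$
Let $K$ be the closure of $\{(a(\zeta),b(\zeta)):\zeta\in P\cap W\}$ in
$[0,+\infty]^2$. We claim that
\begin{equation}\label{repeat}
(m\sigma(u,v),m\rho(u,v))\in K\qquad(u,v\in S,\ m=1,2,\dots).
\end{equation}

Take $\zeta=(x,y)\in P\cap W$ and put $\zeta_n=(x[n,u],y[n,v])$. For large $n$
we have $\zeta_n\in P\cap W$, and $\Phi(\zeta)$, $\Phi(\zeta_0)$ both vanish at
$n$. Thus
$$a(\zeta_n)=a(\zeta)+\sigma(u,v).$$
By \eqref{strong}, we can write
$\Psi(\zeta_n)-\Psi(\zeta_0)=w_n+(T_n(u)-T_n(v))$, where
$w_n\to\Psi(\zeta)-\Psi(\zeta_0)$ in norm. So \eqref{weak} and (F3) give
$$\lim_{n\in L}b(\zeta_n)=b(\zeta)+\rho(u,v).$$
Translation by $(\sigma(u,v),\rho(u,v))$ is continuous on $[0,+\infty]^2$, so
it maps $K$ into $K$. Since $(0,0)\in K$, this proves \eqref{repeat}.

\medskip
{\sl Step 3. The two inequalities.} As $\theta$ is a reduction,
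$\Phi(\zeta)\in\ell_p(X)$ iff $\Psi(\zeta)\in\ell_q(Y)$, and both hold on $P$.
Choose $\zeta_0,W,\varepsilon$ by Lemma~\ref{ub}. The corresponding set $K$
misses the open set $[0,\varepsilon)\times(1,+\infty]$, so \eqref{repeat} gives
the first implication below. Applying Lemma~\ref{ub} with $(\Phi,X,p)$ and
$(\Psi,Y,q)$ exchanged, and \eqref{repeat} to the new $\zeta_0$ and $W$, gives
the second. Thus there is an $\varepsilon\in(0,1]$ such that, for all
$u,v\in S$ and $m\ge1$,
$$m\sigma<\varepsilon\Rightarrow m\rho\le1,\qquad
m\rho<\varepsilon\Rightarrow m\sigma\le1,$$
where $\sigma=\sigma(u,v)$ and $\rho=\rho(u,v)$.

Suppose $0<\sigma<\varepsilon$. Choosing $m$ with
$\varepsilon/2\le m\sigma<\varepsilon$, we get $\rho\le1/m$. Choosing instead
$m$ with $1<m\sigma\le2$, we get $\rho\ge\varepsilon/m$. Therefore
\begin{equation}\label{holder}
\frac\varepsilon2\,\sigma(u,v)\le\rho(u,v)\le\frac2\varepsilon\,\sigma(u,v)
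\qquad\mbox{whenever }0<\sigma(u,v)<\varepsilon.
\end{equation}

\medskip
{\sl Step 4. Rescaling.} Let $F\subseteq X$ be finite, and take $\lambda>0$
with $(2\lambda\,{\rm diam}\,F)^p<\varepsilon$. For each $u\in F$ choose
$u'\in S$ so close to $\lambda u$ that
$$\tfrac12\lambda\|u-v\|_X\le\|u'-v'\|_X\le2\lambda\|u-v\|_X
\qquad(u,v\in F).$$
By \eqref{holder}, for a large $n\in L$ and all $u,v\in F$,
$$\frac\varepsilon3\|u'-v'\|_X^p\le\|T_n(u')-T_n(v')\|_{Y,q}^q
\le\frac3\varepsilon\|u'-v'\|_X^p.$$
So $u\mapsto\lambda^{-p/q}T_n(u')$ is a H\"older$(\frac pq)$ embedding of $F$
with constant $(3\cdot2^p/\varepsilon)^{1/q}$, which does not depend on $F$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem~\ref{main}.} Theorem~\ref{key} gives the ``if'' part of
(3). It also gives (2), since a reduction on $X^\N$ restricts to $\prod_nF_n$.

The remaining implications are immediate, as in \cite{ding}. Let $M_n=X$ in
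(1), or $M_n=F_n$ in (3), and take H\"older$(\frac pq)$ embeddings
$T_n:M_n\to\ell_q(Y)$ with a common constant $A$. Identify $\N^2$ with $\N$ and
put $\theta(x)(n,k)=T_n(x(n))(k)$. Then $\theta$ is continuous, and
$$\|\theta(x)-\theta(y)\|_{Y,q}^q=\sum_n\|T_n(x(n))-T_n(y(n))\|_{Y,q}^q$$
lies within a factor $A^q$ of $\|x-y\|_{X,p}^p$. So $\theta$ is a reduction.
\hfill$\Box$

\section{Finitely H\"older$(\alpha)$ embeddability between Banach spaces}

Let $p(X)$ be the supremum of the Rademacher types of $X$, and $q(X)$ the
infimum of its cotypes. In \cite{ding}, Theorem~\ref{type} is deduced from the
theories of metric type and metric cotype. We use one Gaussian smoothing and
the following linear facts, for which see \cite{HNVW}, Chapter 7. Here
$G=(G_1,\dots,G_n)$ is a standard Gaussian vector, $V$ is a Banach space, and
the constants in $\lesssim$ and $\asymp$ never depend on $n$.

\begin{enumerate}
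\item[(L1)] (Maurey--Pisier) An infinite dimensional space $X$ contains
$\ell_r^n$'s uniformly for $r=p(X)$ and $r=q(X)$. If $q(X)=+\infty$, it does so
for every $r\ge1$.
\item[(L2)] If $V$ has type $a$, then
$\|\sum_jG_jv_j\|_{L_2(V)}\lesssim(\sum_j\|v_j\|^a)^{1/a}$. If $V$ has cotype
$b$, then $(\sum_j\|v_j\|^b)^{1/b}\lesssim\|\sum_jG_jv_j\|_{L_2(V)}$.
\item[(L3)] (Pisier) If $p(V)>1$, then
$\|\sum_jG_j\EE[G_jh]\|_{L_2(V)}\lesssim\|h\|_{L_2(V)}$ for all $h\in L_2(V)$.
\end{enumerate}

The rotation used for clause (2) is due to Maurey and Pisier \cite{pisier}. The
argument for clause (3) is a Gaussian version of the smoothing argument of
Mendel and Naor (\cite{MN}, Theorem 4.1). Naor \cite{naor} had earlier proved
the analogue of (3) for quasisymmetric embeddings.

\medskip
{\bf Proof of Theorem~\ref{type}.} (1) Cut a unit segment into $n$ equal parts
and embed the division points. The triangle inequality gives
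$A^{-1}\le An^{1-\alpha}$ for all $n$, so $\alpha\le1$.

For the other clauses, suppose that $X$ contains $\ell_r^n$'s uniformly, where
$r<+\infty$. Let $V$ be the ultrapower of $U$ along a free ultrafilter on $\N$.
It has the same types and cotypes as $U$. Embed an increasing sequence of
finite sets exhausting $\mathbb Q^n$ into $U$, with $0\mapsto0$. Passing to the
ultrapower and extending by continuity, we obtain $f:\R^n\to V$ with
$$\|f(x)-f(y)\|\asymp\|x-y\|_r^\alpha.$$
Put $R=n^{1/r}$, and note that $\EE\|G\|_r^\beta\asymp R^\beta$ for each fixed
$\beta>0$. The function $g(x)=\EE f(x+G)$ is continuously differentiable, and
$$\partial_jg(x)=\EE[G_jf(x+G)]
=\EE\big[G_j\big(f(x+G)-f(x+G-G_je_j)\big)\big].$$
Hence $\|\partial_jg(x)\|\lesssim1$. Also $\|g(x)-f(x)\|\lesssim R^\alpha$, so
there are $c,c'>0$, independent of $n$, with
\begin{equation}\label{lower}
\|g(x)-g(y)\|\ge c\|x-y\|_r^\alpha-c'R^\alpha.
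\end{equation}
Below, $\lambda$ is a large constant independent of $n$.

(2) Take $r=p(X)$, and suppose $U$ has type $a$. Let $G'$ be an independent
copy of $G$. For each $t$, the point $G\cos t+G'\sin t$ and its derivative in
$t$ have the same joint law as $G$ and $G'$. Integrating over
$0\le t\le\frac\pi2$, and using \eqref{lower} and (L2), we get
$$R^\alpha\le\EE\|g(\lambda G)-g(\lambda G')\|
\le\frac{\pi\lambda}2\,\EE\Big\|\sum_jG_j'\,\partial_jg(\lambda G)\Big\|
\lesssim n^{1/a}.$$
Letting $n\to\infty$ gives $\alpha a\le r$, which proves (2).

(3) Suppose $p(U)>1$ and $U$ has cotype $b<+\infty$. Apply H\"older's
inequality, (L2), and (L3) with $h=f(x+G)-f(x)$. For every $x$ we obtain
$$\sum_j\|\partial_jg(x)\|\lesssim n^{1-1/b}R^\alpha.$$
On the other hand, \eqref{lower} gives
$\|g(x+\lambda Re_j)-g(x)\|\ge R^\alpha$. So the mean of $\|\partial_jg\|$ is
at least $R^{\alpha-1}/\lambda$ on every segment of length $\lambda R$ parallel
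to $e_j$, and hence on the cube $[0,\lambda R]^n$. Summing over $j$ yields
$nR^{\alpha-1}\lesssim n^{1-1/b}R^\alpha$. Thus $r\le b$, and (3) follows from
(L1). \hfill$\Box$

\section{Applications to classical Banach spaces}

We use the standard formulas $p(L_r)=\min\{r,2\}$ and
$p(\ell_q(L_s))=\min\{s,q,2\}$. We also use the classical embedding by stable
random variables: for $0<\beta\le r\le2$ there is a linear map
$J:L_r\to L_\beta$ with $\int_0^1|Jf|^\beta=\|f\|_r^\beta$. For $\beta<r$, it
is a multiple of integration against a symmetric $r$-stable process. The
embedding $T$ below follows the snowflake construction of Mendel and Naor
\cite{MN2}.

\medskip
{\bf Proof of Theorem~\ref{Lr}.} Put $\alpha=\frac pq$ and $\beta=\alpha s$.
The stated conditions read $\alpha\le1$ and $\beta\le r$.

($\Rightarrow$). Here $p(L_r)=r$ and $p(\ell_q(L_s))=s$. So both conditions
follow from Theorem~\ref{main}(2) and Theorem~\ref{type}.

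($\Leftarrow$). By Theorem~\ref{main}(1), it is enough to find a
H\"older$(\alpha)$ embedding of $L_r$ into $L_s$. If $\alpha=1$, use $J$.
Otherwise $0<\beta<s$, so
$c=\int_\R|e^{i\xi}-1|^s|\xi|^{-\beta-1}\,d\xi$ is positive and finite. Define
$$T(f)(t,\xi)=\big(e^{i\xi(Jf)(t)}-1\big)\,|\xi|^{-(\beta+1)/s}
\qquad(t\in[0,1],\ \xi\in\R).$$
A change of variable in $\xi$ gives
$$\|T(f)-T(g)\|_s^s=c\int_0^1|Jf-Jg|^\beta=c\,\|f-g\|_r^{\alpha s}.$$
Since $L_s([0,1]\times\R;\mathbb C)$ is isomorphic to $L_s$ as a real Banach
space, we are done. \hfill$\Box$

\section{Further remarks}

The proof of Theorem~\ref{type}(1) needs only $X\ne\{0\}$. Taking $X=Y=\R$, we
see that Section 3 also reproves the nonreducibility theorem of Dougherty and
Hjorth.

The density of $S$ and the dilations of $X$ enter only in Step 4 of
Theorem~\ref{key}. Every separable metric space embeds isometrically into
$C[0,1]$. So \eqref{holder} holds equally when the $F_n$ are increasing finite
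subsets of an arbitrary separable metric space, the setting of \cite{ding2}.

The solution of Kanovei's problem in \cite{ding} is independent of
Theorem~\ref{main}, and we have not revisited it. Nor do we decide whether the
converse of Theorem~\ref{main}(2) holds.

\end{document}
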